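\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\PoneQbar}{\Pone(\Qbar)}
\newcommand{\PoneQD}{\Pone(\Qbar,d)}
\newcommand{\PDB}{\Pone(\Qbar,d,B)}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\OT}{\mathcal{O}_T}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Nm}{\operatorname{Nm}}

\title[Integral Points of Bounded Degree Have Density Zero]{A Short Proof that Integral Points of Bounded Degree on the Projective Line Have Density Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

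\begin{document}

\begin{abstract}
Gunther and Hindes proved that a set of $(D,S)$-integral points on $\Pone$ has density zero among the algebraic points of degree at most $d$. We give a short elementary proof, which uses neither a sieve, nor Chebotarev's theorem, nor Hilbert irreducibility. It shows that the proportion of integral points up to height $B$ is $O(B^{-d}(\log B)^s)$, where $s$ is the number of rational primes below $S$, and this is best possible. We then recover their theorems on integral points in dynamical orbits, with the optimal rate of decay for the average.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and a finite set $S$ of its places that includes all the archimedean ones. By Siegel's theorem, a curve with three or more points at infinity has only finitely many $S$-integral points over $K$. Levin \cite[Corollary 14.14]{Lev09}, building on work of Vojta and of Song and Tucker, extended this to points of bounded degree. We need only the case of the line, which goes back to Wirsing's approximation theorem \cite{Wir71}. (The definition of integrality is recalled in Section 2.)

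\begin{thm}[Levin]\label{levin}
Suppose that $D$ is an effective divisor on $\Pone$ over $K$ whose support has more than $2d$ geometric points. Then every set of $(D,S)$-integral points of degree at most $d$ over $K$ is finite.
\end{thm}

For smaller divisors such a set may be infinite, but Gunther and Hindes \cite[Theorem 1.4]{GH17} showed that it has density zero when degrees are taken over $\QQ$. The purpose of this note is to give a simpler proof of their theorem, in a sharper form. For $d\geq1$, write $\PoneQD$ for the set of points of degree at most $d$ over $\QQ$, and $\PDB$ for the subset on which the absolute multiplicative height $H$ is at most $B$.

\begin{thm}\label{density}
Suppose that $\cR\subset\PoneQD$ is $(D,S)$-integral, where $D\neq0$ is an effective divisor on $\Pone$ over $K$. Let $T$ be the set of places of $\QQ$ below $S$. Then for $B\geq2$,
\[
\#(\cR\cap\PDB)\ll B^{d^2}(\log B)^{|T|-1}
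\qquad\text{and}\qquad
\frac{\#(\cR\cap\PDB)}{\#\PDB}\ll\frac{(\log B)^{|T|-1}}{B^d}.
\]
In particular, $\cR$ has density zero in $\PoneQD$.
\end{thm}

\begin{rmk}
Barroero \cite[Theorem 1.2]{Bar15} proved that the number of algebraic $T$-integers of degree $d$ and height at most $B$ is asymptotic to a positive multiple of $B^{d^2}(\log B)^{|T|-1}$. So the bound is attained when $D=\infty$. As observed in \cite{GH17}, his result gives the bound whenever $D$ has a $\QQ$-point. For general $D$ the only earlier proof of density zero that we know is the one in \cite{GH17}, which states no rate of decay.
\end{rmk}

That proof chooses a point $\beta$ of $D$ and uses Cohen's quantitative Hilbert irreducibility theorem \cite{Coh81} to discard the points whose degree drops over $\QQ(\beta)$. It then sieves the minimal polynomials $f$ of the remaining points by split primes, which Chebotarev's theorem supplies. It also uses the asymptotics of Barroero and of Masser and Vaaler \cite{MV08}.

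We keep from \cite{GH17} the choice of $\beta$ and the division into two cases, but settle each case by a direct count. If the degree of a point drops, then its new minimal polynomial has fewer coefficients, and this alone saves a factor of $B^d$. If the degree does not drop, then the norm of $f(\beta)$ is a $T$-unit up to finitely many possible factors, so the constant term of $f$ is nearly determined by the other coefficients. Beyond basic properties of heights, the only tools are Minkowski's lattice point theorem and Eisenstein's criterion.

Both steps have precedents. Passing from an integral point of degree $d$ to an integral point on a symmetric power is a standard method for proving finiteness; see \cite[\S4]{Lev16}. On $\Pone$ it leads to resultant equations of the kind studied by Wirsing \cite{Wir71} and Schmidt \cite{Sch73}. Algebraic numbers whose fields have a nontrivial subfield were counted, with much more precision than we need, by Widmer \cite{Wid11}. Our contribution is the observation that crude forms of these two ideas already give Theorem \ref{density}.

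The density theorem was motivated by dynamics. Let $\varphi(z)\in\Qbar(z)$ have degree at least two, let $\varphi^n$ be its $n$th iterate, and put $\Orb_\varphi(P)=\{\varphi^n(P)\mid n\geq0\}$. When $S$ is a finite set of places of $\QQ$ including $\infty$, we write $\OS\subset\Qbar$ for the ring of all numbers integral over the $S$-integers $\ZZ_S$. Silverman \cite{Sil93} proved that $\Orb_\varphi(P)\cap\OS$ is finite if $\varphi^2$ is not a polynomial. Gunther and Hindes \cite[Theorem 1.6]{GH17} made this uniform in $P$:

\begin{thm}[Gunther--Hindes]\label{uniform}
Suppose that $\varphi(z)\in\Qbar(z)$ has degree at least two, that $\varphi^2(z)\notin\Qbar[z]$, and that $S\ni\infty$ is a finite set of places of $\QQ$. Then for each $d$, the quantity $\#(\Orb_\varphi(P)\cap\OS)$ is bounded as $P$ ranges over $\PoneQD$.
\end{thm}

They also proved that this quantity is zero on average \cite[Theorem 1.7]{GH17}. Theorem \ref{density} supplies a rate.

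\begin{thm}\label{average}
Under the hypotheses of Theorem \ref{uniform}, we have for $B\geq2$
\[
\frac{\sum_{P\in\PDB}\#(\Orb_\varphi(P)\cap\OS)}{\#\PDB}\ll\frac{(\log B)^{|S|-1}}{B^d}.
\]
\end{thm}

This is the true order of magnitude, since by \cite{Bar15} and \cite{MV08} the points $P\in\OS$ already contribute that much. Our deduction of Theorems \ref{uniform} and \ref{average} follows the plan of \cite{GH17} and, like theirs, relies on Theorem \ref{levin}, though it avoids canonical heights. The proof of Theorem \ref{density}, in Section 5, is independent of Theorem \ref{levin} and of Sections 3 and 4.

\section{Notation and standard facts}

Throughout, $B\geq2$, and implied constants may depend on all the fixed data, such as $d$, $\cR$, $D$, $S$ and $\varphi$, but not on $B$. We identify $\PoneQbar$ with $\Qbar\cup\{\infty\}$.

As in \cite{GH17} and \cite[\S1.4]{Voj87}, a set $\cR$ of algebraic points outside $D$ is \emph{$(D,S)$-integral} if some global Weil function $\lambda_D$ satisfies $\lambda_{D,w}\leq0$ on $\cR$ for every place $w$ of $\Qbar$ not above $S$. We use two basic properties of Weil functions \cite[Chapter 10]{Lan83}. First, if $g$ is a non-constant rational function, then $\log\max(1,|g|_w)$ is a Weil function for its polar divisor. Second, a Weil function for an effective divisor is bounded below at the places over each prime $p$, and is non-negative there for all but finitely many $p$. These give the usual clearing of denominators; compare \cite[Lemma 1.4.6]{Voj87}.

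\begin{lem}\label{denominators}
In the setting of Theorem \ref{density}, let $\beta\neq\infty$ be a point of $D$. There is an integer $N\geq1$ such that $N\beta$ is an algebraic integer and
\begin{equation}\label{integral}
\frac{N}{\alpha-\beta}\in\OT\qquad\text{and}\qquad\frac{N\alpha}{\alpha-\beta}\in\OT
\end{equation}
for all $\alpha\in\cR\setminus\{\infty\}$.
\end{lem}

\begin{proof}
Apply the two properties to $g=1/(z-\beta)$ and to the effective divisor $D-(\beta)$. We obtain constants $C_p$, almost all equal to $1$, with $|g(\alpha)|_w\leq C_p$ whenever $\alpha\in\cR$ and $w$ extends $|\cdot|_p$ for some $p\notin T$. So there is an integer $N_1\geq1$ with $N_1g(\alpha)\in\OT$ for all $\alpha\in\cR$. Choose an integer $N_2\geq1$ making $N_2\beta$ an algebraic integer. Since $\alpha/(\alpha-\beta)=1+\beta g(\alpha)$, we may take $N=N_1N_2$.
\end{proof}

The height $H(f)$ of a non-zero polynomial is the absolute height of the projective point formed by its coefficients. For a primitive $f\in\ZZ[x]$, this is the largest absolute value of a coefficient. If $f$ has degree $e$ and all its roots are conjugates of $\alpha$, then \cite[Theorem VIII.5.9]{Sil09} gives
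\begin{equation}\label{heights}
2^{-e}H(\alpha)^e\leq H(f)\leq 2^eH(\alpha)^e.
\end{equation}

We also need two well-known crude counts. They are weak forms of the asymptotics of Schanuel \cite{Sch79} and of Masser and Vaaler \cite{MV08} respectively; see also Schmidt \cite{Sch93}. We include the standard proofs to show how little is involved.

\begin{lem}\label{upper}
Fix $e\geq1$ and a number field $F$ of degree $k$. For $X\geq1$, there are $O(X^{k(e+1)})$ points of $\mathbb{P}^e(F)$ of height at most $X$.
\end{lem}

\begin{proof}
Let $[x_0:\dots:x_e]$ be such a point and let $\mathfrak a$ be the fractional ideal generated by the $x_i$. Put $m_\sigma=\max_i|\sigma x_i|$ for each embedding $\sigma\colon F\to\CC$, so that $\prod_\sigma m_\sigma\leq X^k\Nm(\mathfrak a)$. Fix $C>0$ with $C^k>|\operatorname{disc}F|^{1/2}$. Then $\prod_\sigma(CX/m_\sigma)>|\operatorname{disc}F|^{1/2}\Nm(\mathfrak a^{-1})$, so Minkowski's theorem \cite[Theorem I.5.3]{Neu99} gives a non-zero $t\in\mathfrak a^{-1}$ with $|\sigma t|\leq CX/m_\sigma$ for all $\sigma$. Each new coordinate $tx_i$ is an integer of $F$ whose conjugates have absolute value at most $CX$, and there are $O(X^k)$ such integers.
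\end{proof}

\begin{lem}\label{lower}
We have $\#\PDB\gg B^{d(d+1)}$.
\end{lem}

\begin{proof}
We may assume $B$ is large. Put $X=\lfloor B^d/2^{d+1}\rfloor$, and consider the polynomials $ax^d+2(b_{d-1}x^{d-1}+\dots+b_0)$ with $a,b_i\in\{1,\dots,X\}$ and with $a,b_0$ odd and coprime. There are at least $cX^{d+1}$ of them, where $c=\frac14-\frac1{3^2}-\frac1{5^2}-\cdots=\frac54-\frac{\pi^2}{8}>0$. They are primitive and Eisenstein at $2$, so no two share a root. By \eqref{heights}, their roots lie in $\PDB$.
\end{proof}

\section{Finiteness of integral values}

In this section and the next, $\varphi$ and $S$ are as in Theorem \ref{uniform}. Let $K$ be a number field containing the coefficients of $\varphi$, and let $S_K$ be the set of its places above $S$. For each $n\geq0$, the Weil function $\log\max(1,|\varphi^n|_w)$ shows that
\[
\cR_n=\{Q\in\PoneQbar\mid\varphi^n(Q)\in\OS\}
\]
is $(D_n,S_K)$-integral, where $D_n\neq0$ is the polar divisor of $\varphi^n$. The next lemma is classical; compare \cite[Lemma 3.1]{GH17}.

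\begin{lem}\label{poles}
The sets $A_n=\varphi^{-n}(\infty)$ have unbounded size.
\end{lem}

\begin{proof}
Suppose not. As $\varphi$ maps $A_{n+1}$ onto $A_n$, the size of $A_n$ is constant from some $n_0$ on. Thus every point of $A=\bigcup_{n\geq n_0}A_n$ has exactly one preimage, which lies in $A$. If $r=\deg\varphi$, each of these preimages contributes $r-1$ to the total ramification $2r-2$, so $\#A\leq2$. Taking preimages is an injection of the finite set $A$ into itself, so $\varphi$ permutes $A$. Hence $\infty\in\varphi^{n_0}(A)=A$, and $\varphi^2$ is the identity on $A$. It follows that $\varphi^{-2}(\infty)=\{\infty\}$, which makes $\varphi^2$ a polynomial, contrary to hypothesis.
\end{proof}

\begin{prop}\label{finite}
For some $m\geq1$, the set $E=\{Q\in\cR_m\mid[K(Q):K]\leq d\}$ is finite.
\end{prop}

\begin{proof}
Choose $m$ with $\#A_m>2d$ and apply Theorem \ref{levin} to $D_m$.
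\end{proof}

\section{Uniform bounds for orbits}

Fix $m$ and $E$ as in Proposition \ref{finite}. The orbit of a point $P\in\PoneQD$ consists of points of degree at most $d$ over $K$. Therefore
\begin{equation}\label{late}
n\geq m\ \text{ and }\ \varphi^n(P)\in\OS\quad\Longrightarrow\quad\varphi^{n-m}(P)\in E.
\end{equation}

\begin{prop}\label{early}
Only finitely many $P\in\PoneQD$ have $\varphi^n(P)\in\OS$ for some $n\geq m$.
\end{prop}

\begin{proof}
Since $\deg\varphi\geq2$, there is a constant $c>0$ with $H(\varphi(Q))\geq H(Q)^2/c$ for all $Q\in\PoneQbar$ \cite[Theorem 3.11]{Sil07}. Enlarge $c$ so that it exceeds the height of every point of $E$. If $H(P)>c$, then the height increases along the orbit of $P$, so the orbit misses $E$. By \eqref{late}, the points in question all lie in the finite set $\Pone(\Qbar,d,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
By \eqref{late}, the set $\Orb_\varphi(P)\cap\OS$ is contained in the union of $\{P,\dots,\varphi^{m-1}(P)\}$ and $\varphi^m(E)$. It thus has at most $m+\#E$ elements.
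\end{proof}

\section{Density of integral points and averages over orbits}

We first count the points whose degree is small over a fixed field. Integrality plays no role in this step.

\begin{lem}\label{drop}
Let $L/\QQ$ be a finite Galois extension. There are $O(B^{d^2})$ numbers $\alpha\in\PDB$ with $[L(\alpha):L]<d$.
\end{lem}

\begin{proof}
Let $h$ be the monic minimal polynomial of $\alpha$ over $L$, and let $e$ be its degree, so that $e+1\leq d$. Let $F\subset L$ be the field generated by the coefficients of $h$, and put $k=[F:\QQ]$. Under $\operatorname{Gal}(L/\QQ)$, the polynomial $h$ has $k$ distinct conjugates. Each is a monic irreducible factor in $L[x]$ of the minimal polynomial of $\alpha$ over $\QQ$, so $ek\leq d$.

By \eqref{heights} we have $H(h)\leq(2B)^e$. For given $e$ and $F$, Lemma \ref{upper} therefore bounds the number of possible $h$ by a constant times
\[
B^{ek(e+1)}\leq B^{d^2}.
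\]
There are finitely many pairs $(e,F)$, and each $h$ has fewer than $d$ roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The automorphism $z\mapsto1/z$ preserves degrees and heights, so we may assume that $D$ has a point $\beta\neq\infty$. Take $N$ as in Lemma \ref{denominators}, and let $L\ni\beta$ be a Galois extension of $\QQ$ of finite degree $\ell$. By Lemma \ref{drop}, we need only count the numbers $\alpha\in\cR$ with $H(\alpha)\leq B$ and $[L(\alpha):L]=d$.

Let $f=a_dx^d+\dots+a_0\in\ZZ[x]$ be the primitive minimal polynomial of such an $\alpha$. By \eqref{heights}, we have $|a_j|\leq(2B)^d$ for all $j$. Since $f$ is irreducible over $L$, its roots $\alpha_1,\dots,\alpha_d$ are images of $\alpha$ under automorphisms of $\Qbar$ that fix $\beta$. These automorphisms preserve $\OT$, so every $\alpha_i$ differs from $\beta$ and satisfies \eqref{integral}. Consequently
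\[
\frac{N^d}{f(\beta)}\,f(x)=\prod_{i=1}^d\left(\frac{N\alpha_i}{\alpha_i-\beta}-\frac{N}{\alpha_i-\beta}\,x\right)\in\OT[x].
\]
As $1$ is a $\ZZ$-linear combination of the $a_j$, it follows that $N^d/f(\beta)\in\OT$.

Now $N^df(\beta)$ is a non-zero algebraic integer, so its norm
\begin{equation}\label{norm}
u=N^{d\ell}\prod_{\sigma\in\operatorname{Gal}(L/\QQ)}\big(a_0+a_1\sigma(\beta)+\dots+a_d\sigma(\beta)^d\big)
\end{equation}
is a non-zero rational integer, and $|u|\ll B^{d\ell}$. Moreover,
\[
N^{2d\ell}/u=\Nm_{L/\QQ}\big(N^d/f(\beta)\big)\in\OT\cap\QQ=\ZZ_T.
\]
So $u$ is a divisor of the fixed integer $N^{2d\ell}$ times a product of powers of the $|T|-1$ primes in $T$, and each exponent is $O(\log B)$. This leaves $O((\log B)^{|T|-1})$ possible values of $u$.

There are $O(B^{d^2})$ choices of $a_1,\dots,a_d$. Once these and $u$ are chosen, \eqref{norm} is an equation of degree $\ell$ for $a_0$, so there are at most $\ell$ choices of $f$ and at most $d\ell$ choices of $\alpha$. This proves the first estimate. The second follows from it by Lemma \ref{lower}.
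\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
By Theorem \ref{uniform}, the finitely many points of Proposition \ref{early} contribute $O(1)$ to the numerator. Any other $P$ contributes at most the number of $n<m$ with $P\in\cR_n$. The numerator is therefore at most
\[
O(1)+\sum_{n=0}^{m-1}\#(\cR_n\cap\PDB).
\]
Theorem \ref{density}, applied to each set $\cR_n\cap\PoneQD$, shows that this is $O(B^{d^2}(\log B)^{|S|-1})$. Lemma \ref{lower} completes the proof.
\end{proof}

\end{document}
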